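\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[margin=1.05in]{geometry}
\usepackage[colorlinks,linkcolor=black,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Coro}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{eg}[Thm]{Example}
\theoremstyle{remark}
\newtheorem{RMK}[Thm]{Remark}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\hc}{\widehat{c}}
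\newcommand{\hd}{\widehat{d}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\lo}{lo}
\DeclareMathOperator{\hi}{hi}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Van}{Van}

\title[Optimal product inequalities]{Optimal product inequalities for capacities\\ from the Chiu--Tamarkin complex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Li and Zhang proved that the equivariant capacities of the Chiu--Tamarkin complex satisfy $\hc_k(U\times W)\le\min_{i+j=k}\{\hc_i(U)+\hc_j(W)\}$, and that the inequality can be strict. In this article, we determine how far from an equality it can be.

There are three results: 1) The capacity $\hc_k(U\times W)$ is at least $\min_{i+j=k}\max\{\hc_i(U),\hc_j(W)\}$, and so at least half of the upper bound. 2) The constant $1/2$ is optimal, already for a smooth star-shaped domain times a disk. 3) After a dilation of the index, the two bounds are the only constraints: up to an arbitrarily small error, one can prescribe the capacities of both factors and place the capacity of the product anywhere between the bounds. The examples are built from bundles of ellipsoids, whose capacities we express through equivariant Euler classes.
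\end{abstract}
\maketitle

\section{Introduction}

Soon after Ekeland and Hofer defined their sequence of symplectic capacities \cite{EH}, Floer asked whether it satisfies the product formula
\begin{equation}\label{eq:formula}
c_k(U\times W)\stackrel{?}{=}\min_{i+j=k,\ i,j\geq0}\{c_i(U)+c_j(W)\},\qquad c_0\coloneqq0.
\end{equation}
The formula was later proposed by Chekanov and recorded in \cite{CHLS}; its history is told in \cite[Section 1]{LZ}. Gutt and Hutchings verified it for their capacities on convex toric domains \cite[Remark 1.10]{GH}. Haim-Kislev and Ostrover conjectured a version for symplectic $p$-products \cite[Conjecture 1.6]{HKO}, and Chen recently gave lower bounds for $p$-products of convex domains \cite{Chen}.

Li and Zhang \cite{LZ} studied \eqref{eq:formula} for the capacities $\hc_k$ that come from the microlocal theory of sheaves. For domains with non-degenerate restricted contact type (RCT) boundary, they proved the inequality ``$\le$'' for all $k$ and the equality for $k=1$ \cite[Theorem 1.1]{LZ}. They also disproved the formula \cite[Theorem 1.8]{LZ}: for $k=5$, the product of a concave toric domain in $\bR^6$ with a disk has left-hand side at most $9$ and right-hand side $10$. This leaves the question of what should replace \eqref{eq:formula}, that is, which values $\hc_k(U\times W)$ can take when the capacities of $U$ and $W$ are known.

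\subsection{Main results}

For non-decreasing sequences $a=(a_i)$ and $b=(b_j)$ with $a_0=b_0=0$, we set
\[
\lo_k(a,b)=\min_{i+j=k}\max\{a_i,b_j\},\qquad \hi_k(a,b)=\min_{i+j=k}\{a_i+b_j\}.
\]
Note that $\hi_k\le2\lo_k$. We write $\lo_k(U,W)$ and $\hi_k(U,W)$ when $a_i=\hc_i(U)$ and $b_j=\hc_j(W)$.

\subsubsection{Results on capacities}
We first complete the product inequality to a two-sided estimate.

\begin{Thm}[Section \ref{sec:reverse}]\label{thm:A}
Let $U\subset T^*M$ and $W\subset T^*N$ have non-degenerate RCT boundary, or let them be star-shaped domains. Then for all $k\ge1$,
\[
\tfrac12\hi_k(U,W)\ \le\ \lo_k(U,W)\ \le\ \hc_k(U\times W)\ \le\ \hi_k(U,W).
\]
\end{Thm}

\begin{RMK}
The upper bound is \cite[Theorem 1.1]{LZ}. The lower bound is what the case $p=2$ of the conjecture in \cite{HKO} predicts, since $U\times W$ contains the $2$-product. Its proof is short, and uses a morphism that appears in \cite[Theorem 5.32]{LZ} for $k=1$. The main work of this article is to show that the lower bound is optimal.
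\end{RMK}

\begin{Thm}[Section \ref{sec:half}]\label{thm:B}
For every $\eps>0$ and every sufficiently large $k$, there is a star-shaped domain $U$ such that
\[
\hc_k(U\times D(1))\le\Big(\frac12+\eps\Big)\min_{i+j=k}\{\hc_i(U)+\hc_j(D(1))\}.
\]
Hence the infimum of $\hc_k(U\times W)/\hi_k(U,W)$ over all $k$ and all star-shaped $U,W$ is exactly $1/2$.
\end{Thm}

Our third result says that, once the index is dilated, Theorem \ref{thm:A} is the only relation between the capacities of the factors and a capacity of the product.

\begin{Thm}[Section \ref{sec:all}]\label{thm:C}
Let $0<a_1\le\dots\le a_k$ and $0<b_1\le\dots\le b_k$ be arbitrary, let $t\in[\lo_k(a,b),\hi_k(a,b)]$, and let $\eps>0$. There is a constant $C_0$ such that for every integer $q>2C_0$ there are star-shaped domains $U,W$ with
\[
|\hc_{qi}(U)-a_i|\le\eps,\qquad|\hc_{qi}(W)-b_i|\le\eps\quad(1\le i\le k),\qquad|\hc_{qk}(U\times W)-t|\le\eps .
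\]
The first two estimates also hold with $qi$ replaced by any index $r$ with $q(i-1)+C_0<r\le qi$.
\end{Thm}

\begin{RMK}
Theorems \ref{thm:B} and \ref{thm:C} hold, with the same domains, for the variant $c_k$ of $\hc_k$ recalled in Section \ref{sec:recall}.
\end{RMK}

\begin{RMK}
In our examples, the index and the dimension grow as $\eps\to0$. We do not determine the best constant for a fixed $k\geq2$, for a fixed dimension, or for convex domains.
\end{RMK}

\subsubsection{Bundles of ellipsoids}
Our domains are approximately of the form
\[
Y_A=\{(x,\xi,z,\zeta)\in T^*\bR^m\times T^*\bR^N\mid\pi\langle A(x)z,z\rangle+\pi\langle A(x)\zeta,\zeta\rangle<1\},
\]
where $A(x)$ is a positive definite matrix. We give a finite-dimensional model for their Chiu--Tamarkin complexes (Proposition \ref{prop:model}). It is a version with parameters of the computations of Chiu \cite{Chiu17} and Zhang \cite{Z1} for balls and toric domains. Two phenomena then combine.

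First, suppose that the ellipsoids are very small except over a few disjoint regions of $\bR^m$. Then the capacities are maxima over the regions. In a product, each region may use its own splitting $k=i+j$, whereas \eqref{eq:formula} imposes one splitting on all of them.

Second, over one region the capacities are governed by the order of vanishing of an equivariant Euler class. With suitably twisted eigenbundles of $A$, they can jump by an arbitrarily large factor $L$ between the indices $q$ and $q+C$, where $q$ is arbitrary and $C$ depends only on $L$ (Proposition \ref{prop:jump}). These jumps push the ratio down to $1/2$.

\subsection{Relation to other capacities}
By \cite[Corollary 1.25]{LZ}, $\hc_k$ equals the Gutt--Hutchings capacity if \cite[Conjecture 1.23]{LZ} holds. In that case our three theorems hold for the Gutt--Hutchings capacities of star-shaped domains. An identification with the Ekeland--Hofer capacities for $k\ge2$ is announced in \cite[Theorem 1.26]{LZ}. We use neither comparison.

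\subsection{Convention}
A \emph{star-shaped domain} is a bounded open neighborhood of $0$ in some $\bR^{2n}$ whose boundary is smooth and transverse to the radial vector field. The open disk of area $r$ is $D(r)$. Base manifolds are oriented, complexes are graded cohomologically, and functors are derived. Coefficients are in $\bQ$ unless we say otherwise. The variable $u$ has degree $2$, and the \emph{order} of a polynomial in $u$ is its order of vanishing at $u=0$.

\section{Some algebra of Euler classes}

\subsection{Ellipsoid bundles}
For a real vector bundle $V$ of rank $r$, let $\chi_V(u)=\sum_i\mathrm{c}_i(V\otimes\bC)u^{r-i}$, where the $\mathrm c_i$ are Chern classes. Then $\chi_V(ju)$ is the equivariant Euler class of $V\otimes\bC$ when $S^1$ acts with weight $j$.

\begin{Def}
An \emph{ellipsoid bundle} $\fb$ consists of a non-empty finite simplicial complex $X$ and a finite non-empty list of real vector bundles $V_\nu\to X$ of constant positive rank, each with an \emph{area} $a_\nu>0$. For $T\ge0$ we set
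\[
e_T(\fb)=\prod_\nu\ \prod_{1\le j\le T/a_\nu}\chi_{V_\nu}(ju)\ \in H^*(X)[u].
\]
We let $I_\fb(T)$ be the order of $e_T(\fb)$, and $\gamma_k(\fb)=\min\{T\geq 0\mid I_\fb(T)\ge k\}$.
\end{Def}

The class $e_T$ is homogeneous, its leading coefficient is a positive integer, and it divides $e_{T'}$ for $T\le T'$. Since $H^*(X)$ is finite-dimensional, $\gamma_k(\fb)$ is finite. If $X$ is a point, then $\fb$ is an ellipsoid and the $\gamma_k(\fb)$ are its usual capacities.

The cap product makes $H_*(X)[u]$ a graded module over $H^*(X)[u]$, with $H_i$ in degree $-i$. We write $\int:H_*(X)[u]\to\bQ[u]$ for the map induced by $X\to\mathrm{pt}$. If $f\in H^*(X)[u]$ is homogeneous of order $d$, then
\begin{equation}\label{eq:dual}
\textstyle\int f\cdot\omega=u^d\quad\text{for some homogeneous }\omega\in H_*(X).
\end{equation}
Indeed, take an $\omega$ that pairs to $1$ with the coefficient of $u^d$.

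\begin{Def}
Let $\fb,\fb'$ be ellipsoid bundles over $X,X'$. A \emph{witness of order $d$ at $T$} is a homogeneous $w\in H_*(X\times X')[u]$ with $\int w=u^d$ that is divisible by $e_\sigma(\fb)\,e_{T-\sigma}(\fb')$ for every $\sigma\in[0,T]$. We let $\tau_k(\fb,\fb')$ be the supremum of all $T$ at which there is a witness of order less than $k$.
\end{Def}

A witness at $T$ is also a witness at every smaller value. Its order is at least $I_\fb(\sigma)+I_{\fb'}(T-\sigma)$ for every $\sigma$, so $\tau_k(\fb,\fb')\le\hi_k(\gamma(\fb),\gamma(\fb'))$.

\subsection{A lemma on rational functions}
Suppose that $u^q$ divides $e_1(u)$. Then it divides each of $e_1(u),e_1(2u),\dots,e_1(Lu)$, and these all divide $e_L(u)$. If they used disjoint sets of factors of $e_L$, we would get $I_\fb(L)\ge Lq$. We will make them share factors, so that $I_\fb(L)$ is only $q+O(1)$. In the next lemma, the shared factors appear as a multiple pole.

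Fix an integer $L\ge2$. In this section we set $N=L-1$, $M=L!$ and $\cP=\{(M/l)^2\mid1\le l\le L\}$, and we let $\mathcal R=\{p/p'\mid p,p'\in\cP\}$, as a set without multiplicities. Define
\begin{gather*}
g(y)=\prod_{p\in\cP}\Big(1+\frac yp\Big),\qquad G(y)=\prod_{l=1}^Lg\Big(\frac y{l^2}\Big),\qquad
\Phi(y)=\frac1{G(y)}\prod_{j=1}^{M-1}\Big(1+\frac y{j^2}\Big)\prod_{j=1}^{ML}\Big(1+\frac y{j^2}\Big),\\
\Delta=\prod_{1\le i<j\le N}\ \prod_{\rho\in\mathcal R}(y_i-\rho y_j),\qquad
\mathcal B_n=\bQ[[y_1,\dots,y_N]]\big/\{f\mid\Delta f\in(y_1^n,\dots,y_N^n)\}.
\end{gather*}
The ring $\mathcal B_n$ is graded by polynomial degree. For a power series $f$, let $\hgt_n(f)$ be the largest degree in which $f$ has a non-zero component in $\mathcal B_n$.

\begin{Lemma}\label{lem:height}
There are constants $n_0,C_1$, depending only on $L$, such that for $n\ge n_0$,
\[
\textup{(1)}\ \ \hgt_n\Big(\prod_{i=1}^N\frac1{g(y_i)}\Big)\le n+N^2,\qquad\qquad
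\textup{(2)}\ \ \hgt_n\Big(\prod_{i=1}^N\Phi(y_i)\Big)\ge Nn-C_1 .
\]
\end{Lemma}

\begin{proof}
Write $\Van(t)=\prod_{i<j}(t_i-t_j)$.

(1) By partial fractions, $\prod_i1/g(y_i)$ is a linear combination of terms $\prod_i1/(1+t_i)$, where $t_i=y_i/p_i$ and $p_i\in\cP$. For each such term, $\Van(t)$ divides $\Delta$. Column operations on the Vandermonde determinant give
\[
\frac{\Van(t)}{\prod_i(1+t_i)}=\pm\det\Big(\frac1{1+t_i},\,1,\,t_i,\,\dots,\,t_i^{N-2}\Big)_{1\le i\le N}.
\]
In each monomial of the right-hand side, all exponents but one are less than $N$. Modulo $(y_1^n,\dots,y_N^n)$, the series $\Delta\prod_i1/g(y_i)$ therefore has no term of degree greater than $\deg\Delta+n+N^2$. This proves (1).

(2) Each $g(y/l^2)$ has a simple zero at $y=-M^2$, and so does the numerator of $\Phi$. Hence $\Phi$ has a pole of order exactly $N$ there. Put $s_i=y_i+M^2$. The factors of $\Delta$ with $\rho\ne1$ do not vanish at $s=0$, so near this point
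\[
\Psi\coloneqq\Delta\prod_i\Phi(y_i)=\frac{\Van(s)}{(s_1\cdots s_N)^N}\cdot(\text{a regular function that is non-zero at }s=0).
\]
Thus the monomial $s_1^{-1}s_2^{-2}\cdots s_N^{-N}$, which has the lowest possible total degree, occurs in the Laurent expansion of $\Psi$.

Let $h=\deg G=L^2$. Dividing the numerator of $\Psi$ by each $G(y_i)$ with remainder, we write $\Psi=\Psi_0+\Psi_1$. Here $\Psi_0=p_0/\prod_iG(y_i)$, where $p_0$ has degree less than $h$ in each variable, and $\Psi_1$ is a finite sum of fractions, each of which is polynomial in at least one variable. The monomial above does not occur in $\Psi_1$, so $\Psi_0\ne0$. Moreover, the Taylor coefficients of $y^\alpha$ in $\Psi$ and in $\Psi_0$ agree once all the $\alpha_i$ are large.

In one variable, the Taylor coefficients of $p/G$ with $\deg p<h$ satisfy a linear recurrence of order $h$, which can be run in both directions. Any $h$ consecutive coefficients therefore determine $p$. Applying this in each variable, we see that $\Psi_0$ has a non-zero coefficient at some $\alpha\in[n-h,n-1]^N$. For large $n$ the same holds for $\Psi$. Hence $\hgt_n(\prod_i\Phi(y_i))\ge N(n-h)-\deg\Delta$.
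\end{proof}

\subsection{Ellipsoid bundles with a single jump}

\begin{Prop}\label{prop:jump}
For every integer $L\ge2$ there is a constant $C\geq1$ with the following property. For every integer $q\ge0$, there are an ellipsoid bundle $\fb$ over a complex $X$ and a homogeneous $w\in H_*(X)[u]$ such that
\begin{enumerate}
\item $u^q$ divides $e_1(\fb)$;
\item $\int w=u^c$ with $c\le C$;
\item $e_T(\fb)$ divides $w$ for $T<1$, and divides $u^qw$ for $T\le L$.
\end{enumerate}
In particular, $q\le I_\fb(T)\le q+C$ for all $T\in[1,L]$.
\end{Prop}

\begin{proof}
All constants below depend only on $L$. Choose $n\ge n_0$ such that $R=n+N^2$ satisfies $q\le2R\le q+C_2$. Let $\Gamma=SO(2)^N\times SO(2R)$, and let $V_1,\dots,V_N,V$ be the universal bundles over $B\Gamma$. Then
\[
\chi_{V_i}(u)=u^2+y_i,\qquad\chi_V(u)=u^{2R}+\pi_1u^{2R-2}+\dots+\pi_R,
\]
where the $y_i$ and $\pi_r$ are Pontryagin classes up to sign. They generate a polynomial subring $S$ of $H^*(B\Gamma)$, and $H^*(B\Gamma)$ is a free $S$-module with a basis containing $1$.

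We give each $V_i$ the area $1/M$ and $V$ the area $1$. This defines classes $e_T\in S[u]$. Set
\[
f=\chi_V(u)\prod_{i=1}^N\prod_{l=1}^L\chi_{V_i}\Big(\frac Ml\,u\Big),\qquad e_-=\prod_{i=1}^N\prod_{j=1}^{M-1}\chi_{V_i}(ju).
\]
Then $f$ divides $e_1$, and $e_T$ divides $e_-$ for $T<1$. Let $\fa\subset S$ be the ideal generated by the non-leading coefficients of $f$.

We claim that $e_-e_L$ has order at most $2R+C_3$ modulo $\fa$. Define a ring homomorphism $S\to\mathcal B_n$ by sending $y_i$ to $y_i$, and $\pi_r$ to the component of degree $r$ of $\prod_i1/g(y_i)$. It sends cohomological degree $4r$ to degree $r$. By Lemma \ref{lem:height}(1), it sends $\chi_V(l)$ to $l^{2R}\prod_i1/g(y_i/l^2)$ for every $l\ge1$. Hence $f(1)$ goes to a constant, which means that $\fa$ goes to zero. Likewise, $(e_-e_L)(1)$ goes to a non-zero rational multiple of $\prod_i\Phi(y_i)$.

The polynomial $e_-e_L$ has degree $2D$ in $u$, where $D=R+NR+N(ML+M-1)$. By Lemma \ref{lem:height}(2), its coefficient of $u^{2(D-r)}$ lies outside $\fa$ for some $r\ge Nn-C_1$. Since $R-n=N^2$, we have $2(D-r)\le2R+C_3$. This proves the claim.

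It remains to realize the quotient by $\fa$ topologically. Integral multiples of the generators of $\fa$ define a map from $B\Gamma$ to a product of spaces $K(\bZ,4r)$. Let $Z$ be its homotopy fiber. The Koszul complex of these generators over $H^*(B\Gamma)$ is a Sullivan model of $Z$ \cite[\S15]{FHT}. Thus the kernel of $H^*(B\Gamma)\to H^*(Z)$ is $\fa H^*(B\Gamma)$, and by freeness it meets $S$ exactly in $\fa$. The coefficient found above is therefore non-zero on $Z$. It stays non-zero on some finite simplicial complex $X$ mapping to $Z$. Let $\fb$ be the pull-back of our bundles to $X$.

On $X$, the polynomial $f$ is a rational multiple of $u^{2R+2NL}$, which gives (1). The order $d$ of $e_-e_L$ on $X$ satisfies $q\le d\le q+C_2+C_3$. By \eqref{eq:dual}, there is an $\omega$ with $\int e_-e_L\,\omega=u^d$. Then $w=e_-\cdot(e_L/u^q)\cdot\omega$ satisfies (2) and (3).
\end{proof}

For $v=(v_1,\dots,v_k)$ with $0<v_1\le\dots\le v_k$, let $\fb[v]$ be the ellipsoid bundle over $X^k$ that consists of the pull-backs of $\fb$ from the $k$ factors, with the areas of the $i$-th one multiplied by $v_i$. Put $n_v(T)=\#\{i\mid v_i\le T\}$.

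\begin{Coro}\label{cor:stairs}
For $T\le Lv_1$, the class $e_T(\fb[v])$ is divisible by $u^{qn_v(T)}$ and divides $u^{qn_v(T)}w^{\times k}$. If $v_k\le Lv_1$, then
\[
\gamma_r(\fb[v])=v_i\qquad\text{whenever}\quad q(i-1)+kC<r\le qi .
\]
\end{Coro}

\begin{proof}
The class $e_T(\fb[v])$ is the cross product of the classes $e_{T/v_i}(\fb)$, which gives the first assertion. Applying $\int$, we get $qn_v(T)\le I_{\fb[v]}(T)\le qn_v(T)+kC$, which gives the second.
\end{proof}

\section{Equivariant symplectic capacities}

\subsection{Definitions and known properties}\label{sec:recall}
Let $U\subset T^*M$ be open, and let $P_U\to1_\Delta$ be its microlocal projector. The trace of $P_U$ is a sheaf $F(U)$ on $\bR$ with non-negative microsupport and with an $S^1$-action. It comes with an equivariant morphism $\eta:F(U)\to\bQ_{[0,\infty)}[-\dim M]$, the fundamental class; see \cite[Sections 3.3, 4.7, 5.1]{LZ}.

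For $T\ge0$, the image of the map $H^{*+\dim M}(F(U)_T^{hS^1})\to\bQ[u]$ induced by $\eta_T$ is an ideal $(u^{I_U(T)})$, where $u^\infty=0$. One sets
\[
\hc_k(U)=\inf\{T\mid I_U(T)\ge k\},\qquad c_k(U)=\inf\{T\mid\text{the morphism }\eta_T\text{ is divisible by }u^k\}.
\]
We use the following facts.

\begin{enumerate}
\item[(F1)] Both capacities are monotone under inclusion, and are multiplied by $r^2$ when $U\subset\bR^{2n}$ is scaled by $r$. Moreover $\hc_k\le c_k$, and both take the value $kr$ on $D(r)$ \cite[Sections 5.1, 5.2]{LZ}.

\item[(F2)] The cyclic group $C_\ell$ acts on the trace $F^{C_\ell}(U)$ of the $\ell$-fold composition of $P_U$ by permuting the factors \cite[Theorem 3.7]{LZ}. Take coefficients in $\bF_p$, where $p$ is the least prime factor of $\ell$. Let $d_k(U)$ be the infimum of all $T$ such that $\eta_T$ is $C_\ell$-equivariantly divisible by $u^k$ whenever $p$ is large enough. Define $\hd_k(U)$ in the same way, by the condition that the induced image in $H^*(BC_\ell;\bF_p)$ lies in $(u^k)$. These are monotone under inclusion. If $U$ is a star-shaped domain, or if $F(U;\bZ)_T$ is perfect for all $T\ge0$, then $c_k(U)=d_k(U)$ and $\hc_k(U)=\hd_k(U)$ \cite[Theorem 5.11, Corollary 5.13]{LZ}.

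\item[(F3)] The projector $P_{U\times W}$ is the external product of $P_U$ and $P_W$. The sheaf $F(U\times W)$ is the convolution $F(U)\star F(W)$, compatibly with the circle actions and the fundamental classes; see \cite{KSZ,Z3} and \cite[Section 5.3]{LZ}.

\item[(F4)] If $U$ is the increasing union of open sets $U_n$, then $P_U=\varinjlim P_{U_n}$ \cite[Appendix A]{Z2}. Hence $F(U)=\varinjlim F(U_n)$.

\item[(F5)] Let $U$ have non-degenerate RCT boundary. Then $F(U)_T=0$ for $T<0$, and $F(U)_0=C_*(U)[-\dim M]$. For $T>0$, the complex $F(U)_T$ is an iterated extension of $F(U)_0$ by one term for each closed Reeb orbit of action at most $T$. The degrees of this term differ from the Conley--Zehnder index of the orbit by an amount bounded in terms of $\dim M$; see \cite{KSZ} and \cite[Theorem 1.20, Section 4]{LZ}.
\end{enumerate}

\subsection{The reverse product inequality}\label{sec:reverse}

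\begin{proof}[Proof of Theorem \ref{thm:A}]
The first inequality is elementary, and the last one is \cite[Theorem 1.1]{LZ}. For the middle one, (F1) allows us to approximate star-shaped domains by non-degenerate ones. So we may assume that $\cF=F(U)$ and $\cG=F(W)$ vanish on $(-\infty,0)$.

Fix $T\ge0$. Since the microsupports are non-negative, we have $\cF_T\simeq\Gamma([0,T];\cF)$ and $\cG_T\simeq\Gamma([0,T];\cG)$. By the support condition, $(\cF\star\cG)_T$ is the complex of sections of $\cF\boxtimes\cG$ over the segment $\{a+b=T\}\cap[0,T]^2$. Restriction from the square to the segment is thus an equivariant morphism
\[
r_T:F(U)_T\otimes F(W)_T\longrightarrow F(U\times W)_T .
\]
It is natural in $\cF$ and $\cG$, and it is the identity when both are $\bQ_{[0,\infty)}$. By (F3), we get $\eta_T\circ r_T=\eta_T\otimes\eta_T$.

Take classes in the homotopy fixed points of $F(U)_T$ and $F(W)_T$ with images $u^i$ and $u^j$. Then $r_T$ sends their product to a class with image $u^{i+j}$. Hence
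\[
I_{U\times W}(T)\le I_U(T)+I_W(T).
\]
If $I_{U\times W}(T)\ge k$, we can therefore write $k=i+j$ with $i\le I_U(T)$ and $j\le I_W(T)$. Then $\max\{\hc_i(U),\hc_j(W)\}\le T$.
\end{proof}

\section{A model for families of ellipsoids}

\subsection{Statement of the model}
Let $B\subset\bR^m$ be open. Let $A$ be a smooth map from $B$ to the positive definite symmetric $N\times N$ matrices, with $\|A\|\le\Lambda$ for some constant $\Lambda$. On $T^*B\times T^*\bR^N$, we set
\[
H_A(x,\xi,z,\zeta)=\pi\langle A(x)z,z\rangle+\pi\langle A(x)\zeta,\zeta\rangle,\qquad Y_A=\{H_A<1\}\subset\bR^{2(m+N)}.
\]
For $T\ge0$, let $E_T(A)\subset B\times\bigoplus_{j\ge1}\bC^N$ be the set of all $(x,(v_j)_j)$ such that $v_j$ lies in the sum of the complexified eigenspaces of $TA(x)$ with eigenvalue at least $j$. This is a closed subset of a finite-dimensional trivial bundle over $B$. Its fibers are vector spaces of varying dimension, so it contains the zero section $B$. The circle acts on $v_j$ with weight $j$. For a second family $A'$, we set
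\[
E_T(A,A')=\bigcup_{0\le\sigma\le T}E_\sigma(A)\times E_{T-\sigma}(A').
\]

\begin{Prop}\label{prop:model}
Let the coefficient ring $\Bbbk$ be $\bZ$ or a field. For $\ell\ge1$ and $T\ge0$, there are $C_\ell$-equivariant equivalences
\[
F^{C_\ell}(Y_A)_T\simeq\Gamma_c(E_T(A))[-N],\qquad F^{C_\ell}(Y_A\times Y_{A'})_T\simeq\Gamma_c(E_T(A,A'))[-N-N'].
\]
They identify $\eta_T$ with restriction to the zero section, followed by integration.
\end{Prop}

\begin{proof}
\emph{Step 1: the projector.} We may work over $B\times\bR^N$, since the projector over $\bR^{m+N}$ is obtained by extension by zero. The flow of $H_A$ fixes $x$, rotates $(z,\zeta)$ and translates $\xi$, so it is complete. It therefore has a unique sheaf quantization \cite[Theorem A.1]{LZ}, and we write $\cK_s$ for its value at time $-s$. By uniqueness, $\cK_s\circ\cK_{s'}\simeq\cK_{s+s'}$ as families over $(s,s')$.

By \cite[Theorem 3.2]{Chiu21}, the projector of $\{H_A<1\}$ is the Fourier transform of the quantization in time, integrated over the energies $h<1$. (That paper also imposes a short-time condition on the flow. It serves only to construct the quantization; the proof of the theorem uses just completeness and the microsupport of the quantization.) Now $\Gamma_c(\{h<1\mid t-sh\ge0\})[1]$ is $\Bbbk$ if $t\ge s\ge0$, and is zero otherwise. Hence
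\begin{equation}\label{eq:P}
P_{Y_A}\simeq\pi_{s!}\big(\mathrm T_s\cK_s|_{s\ge0}\big),
\end{equation}
where $\mathrm T_s$ translates the action variable $t$ by $s$, and $\pi_s$ forgets $s$. The morphism $P_{Y_A}\to1_\Delta$ is restriction to $s=0$.

For $|s|<1/(4\Lambda)$, put $\theta=2\pi sA(x)$. The flow at time $-s$ has the generating function
\[
\mathcal V=\langle\sec(\theta)z'-z,\zeta\rangle+\tfrac12\langle\tan(\theta)z',z'\rangle+\tfrac12\langle\tan(\theta)\zeta,\zeta\rangle,
\]
and $\cK_s=\pi_{\zeta!}\Bbbk_{\{x=x',\,t+\mathcal V\ge0\}}[N]$. This is \cite[Appendix A.2]{LZ} with $x$ as a parameter. For $s\ge0$, the fiber of $\{t+\mathcal V\ge0\}$ in the variable $\zeta$ has $\Gamma_c=0$ unless it is all of $\bR^N$. So on $0\le s<1/(4\Lambda)$ the quantization is the constant sheaf on $\{x=x',\ t\ge S_s\}$, where $S_s=-\inf_\zeta\mathcal V$. Explicitly,
\[
S_s(x;z,z')=\tfrac12\langle\cot(\theta)z,z\rangle+\tfrac12\langle\cot(\theta)z',z'\rangle-\langle\csc(\theta)z,z'\rangle\qquad(s>0),
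\]
while $S_0$ is $0$ for $z=z'$ and $+\infty$ otherwise. For larger $s$, we write $\cK_s$ as a composition of $J$ equal short steps.

\emph{Step 2: the trace.} For $s\in[0,\infty)^\ell$, let $|s|=\sum_is_i$. By \eqref{eq:P} and base change,
\[
F^{C_\ell}(Y_A)_T\simeq\Gamma_c([0,\infty)^\ell\times B;\cG),
\]
where $\cG$ is the trace over $\bR^N$ of $\cK_{s_1}\circ\dots\circ\cK_{s_\ell}$, restricted to $t=T-|s|$. By Step 1, the stalk of $\cG$ at $(s,x)$ is $\Gamma_c(\{\cQ\le T-|s|\})$, where $\cQ$ is a quadratic form on a vector space of closed polygons.

For any quadratic form $\cQ$, let $\mathcal N$ be the sum of its non-positive eigenspaces. The projection $\{\cQ\le c\}\to\mathcal N\cap\{\cQ\le c\}$ is proper, with non-empty convex fibers. For $c<0$ its target is empty or a product with a closed ray, so $\Gamma_c(\{\cQ\le c\})=0$. For $c\ge0$ its target is $\mathcal N$, so restriction gives
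\begin{equation}\label{eq:quad}
\Gamma_c(\{\cQ\le c\})\simeq\Gamma_c(\mathcal N).
\end{equation}

In particular, $\cG$ is supported on $|s|\le T$. By the group law, $\cG$ is a pull-back along $(s,x)\mapsto(|s|,x)$. The fibers of this map are simplices, and each of them meets the diagonal $s_1=\dots=s_\ell$ once. Restriction to the diagonal therefore induces an equivalence on $\Gamma_c$, and it is equivariant. Fix $J>4\Lambda T$ and put $n=\ell J$. We obtain $F^{C_\ell}(Y_A)_T\simeq\Gamma_c(\cW)$, where
\[
\cW=\Big\{(\sigma,x,z)\in[0,T]\times B\times(\bR^N)^{\bZ/n}\ \Big|\ \sum_{i\in\bZ/n}S_{\sigma/n}(x;z_i,z_{i+1})\le T-\sigma\Big\}.
\]
The generator of $C_\ell$ shifts the index $i$ by $J$. The map $\eta_T$ is restriction to $\sigma=0$, followed by integration.

\emph{Step 3: diagonalization.} Let $(\widehat z_j)_{j\in\bZ/n}$ be the discrete Fourier coefficients of $z$, and let $\theta=2\pi\sigma A(x)/n$. For $\sigma>0$, the eigenvalues of $\theta$ lie in $(0,\pi/2)$, and the quadratic form that defines $\cW$ is
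\[
n\sum_{j\in\bZ/n}\big\langle\csc(\theta)\big(\cos\theta-\cos(2\pi j/n)\big)\widehat z_j,\widehat z_j\big\rangle .
\]
In the coordinates $(\widehat z_0,(\widehat z_j)_{1\le j\le n/2})$, its space $\mathcal N$ is $\bR^N\times E_\sigma(A)_x$. The group $C_\ell$ acts on $\widehat z_j$ with weight $j$. By \eqref{eq:quad} and base change, we may replace $\cW$ by its closed invariant subset
\[
\cW_0=\{(\sigma,x,z)\mid z\in\bR^N\times E_\sigma(A)_x\}.
\]
The sets $E_\sigma(A)$ increase with $\sigma$. Hence the map $\cW_0\to\bR^N\times E_T(A)$ that forgets $\sigma$ is proper, and its fibers are non-empty closed intervals. It induces an equivalence on $\Gamma_c$, and it identifies $\{\sigma=0\}$ with $\bR^N\times B$. This proves the first formula.

For the product, we use (F3) and repeat the argument with two sets of times. The interval $[0,T]$ is replaced by the triangle $\{\sigma,\sigma'\ge0,\ \sigma+\sigma'\le T\}$. The last map then has target $\bR^{N+N'}\times E_T(A,A')$ and compact convex fibers.
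\end{proof}

\subsection{Estimates of capacities}
Let $\fb$ be an ellipsoid bundle over $X$, and let $O\subset B$ be an open set with a homotopy equivalence $O\to X$. We say that $A$ \emph{carries} $\fb$ on $O$ if $O\times\bR^N$ is the orthogonal sum of the pull-backs of the $V_\nu$, and $A(x)$ acts on $V_\nu$ as a scalar that is at least $1/a_\nu$. It carries $\fb$ \emph{exactly} if this scalar equals $1/a_\nu$.

If $A$ carries $\fb$ on $O$, then $E_T(A)|_O$ contains an $S^1$-vector bundle with Euler class $e_T(\fb)$. In the exact case, it is equal to this bundle.

\begin{Lemma}\label{lem:lower}
If $A$ and $A'$ carry $\fb$ and $\fb'$ exactly on all of $B$ and $B'$, then
\[
\hc_k(Y_A)\ge\gamma_k(\fb),\qquad\hc_k(Y_A\times Y_{A'})\ge\tau_k(\fb,\fb').
\]
\end{Lemma}

\begin{proof}
The set $E_T(A,A')$ is a finite union of vector bundles $G_i=E_{\sigma_i}(A)\times E_{T-\sigma_i}(A')$ with $\sigma_1<\dots<\sigma_r$. The intersection $G_i\cap(G_1\cup\dots\cup G_{i-1})=G_i\cap G_{i-1}$ is again a vector bundle. By Proposition \ref{prop:model}, the Thom isomorphism and the Mayer--Vietoris sequence, $F(Y_A\times Y_{A'};\bZ)_T$ is perfect. By (F2), it suffices to estimate $\hd_k$.

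Let $T<\tau_k(\fb,\fb')$, and let $w$ be a witness of order $d<k$ at $T$. By Poincar\'e duality, we regard $w$ as an element of $H^*_c(B\times B')[u]$. Let $\ell=p$ be a large prime. We reduce $w$, and the finitely many equations that express its divisibility, modulo $p$.

For each of the bundles $G_i$ and $G_i\cap G_{i-1}$, consider restriction to the zero section in compactly supported $C_p$-equivariant cohomology. Under the Thom isomorphism, it is multiplication by the Euler class. It is injective, because the leading coefficient of the Euler class is prime to $p$. Thus $w$ lifts to every $G_i$, and its lift to $G_i\cap G_{i-1}$ is unique. By Mayer--Vietoris and induction on $i$, it lifts to $E_T(A,A')$. So $u^d$ lies in the image of $\eta_T$ for all large primes, which proves the second inequality.

The first inequality is proved in the same way, with the single bundle $E_T(A)$. For $T<\gamma_k(\fb)$, one takes $w=e_T(\fb)\omega$ with $\omega$ as in \eqref{eq:dual}.
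\end{proof}

\begin{Lemma}\label{lem:upper}
Let $B_1,\dots,B_r\subset B$ be disjoint open sets, each homotopy equivalent to a finite complex. Suppose that
\begin{enumerate}
\item each $E_T(A)|_{B_\alpha}$ contains an $S^1$-vector bundle over $B_\alpha$ whose rational Euler class is divisible by $u^k$;
\item $\dim_\bC E_T(A)_x\ge k+m$ for all $x\notin\bigcup_\alpha B_\alpha$.
\end{enumerate}
Then $d_k(Y_A)\le T$.
\end{Lemma}

\begin{proof}
Let $\Bbbk=\bF_p$, where the least prime factor $p$ of $\ell$ is so large that the Euler classes in (1) are divisible by $u^k$ modulo $p$. Put $F=\Gamma_c(E_T(A))$. We must show that $\eta:F\to\Bbbk[-m]$ is divisible by $u^k$. The unit sphere in $\bC^k$ has the Gysin triangle
\[
\Bbbk[-2k]\xrightarrow{u^k}\Bbbk\longrightarrow C^*(S^{2k-1}).
\]
So we must show that the image $\bar\eta$ of $\eta$ in $H^0\Hom_{C_\ell}(F,C^*(S^{2k-1})[-m])$ vanishes.

Let $F'\to F\to F''$ be the excision triangle for the part of $E_T(A)$ over $\bigcup_\alpha B_\alpha$ and its complement. On $F'$, restriction to the zero section factors through the bundles in (1), hence through multiplication by their Euler classes. Thus $\bar\eta$ vanishes on $F'$, and it comes from a morphism $F''\to C^*(S^{2k-1})[-m]$.

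By (2), $F''$ lies in degrees at least $2(k+m)$. The group $C_\ell$ acts freely on the sphere. The target is therefore represented by a bounded complex of free, hence injective, $\Bbbk[C_\ell]$-modules in degrees at most $2k+m-1$. So every such morphism is zero.
\end{proof}

\section{Applications of the model}

\subsection{Star-shaped realization}

\begin{Prop}\label{prop:real}
Let $(\fb_\alpha)$ and $(\fb'_\beta)$ be finite non-empty families of ellipsoid bundles, let $K\ge1$, and let $0<\eps<1$. There are star-shaped domains $U,W$ such that for all $1\le k\le K$,
\[
\max_\alpha\gamma_k(\fb_\alpha)-\eps\le\hc_k(U)\le c_k(U)\le\max_\alpha\gamma_k(\fb_\alpha),
\]
the same holds for $W$ and $(\fb'_\beta)$, and
\[
\max_{\alpha,\beta}\tau_k(\fb_\alpha,\fb'_\beta)-\eps\le\hc_k(U\times W)\le c_k(U\times W)\le\max_{\alpha,\beta}\hi_k(\gamma(\fb_\alpha),\gamma(\fb'_\beta))+\eps .
\]
If the second family consists only of the disk of area $r$, one can take $W=D(r)$.
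\end{Prop}

\begin{proof}
Let $T_*=1+\max_\alpha\gamma_K(\fb_\alpha)+\max_\beta\gamma_K(\fb'_\beta)$. Adding a bundle of area greater than $T_*$ changes none of the numbers in the statement. So we may assume that for every $\alpha$ the bundles of $\fb_\alpha$ add up to the trivial bundle $\bR^N$, with the same $N$. We do likewise for the $\fb'_\beta$.

\emph{Step 1: the domains.} Embed the bases $X_\alpha$ as disjoint subcomplexes of a sphere $S^{m-1}$. Choose open neighborhoods $O_\alpha\Subset O'_\alpha$ that deformation retract onto $X_\alpha$, such that the $O'_\alpha$ have disjoint closures. On $O'_\alpha$, choose a smooth family $A_\alpha$ of matrices that carries $\fb_\alpha$ exactly. Choose also a compactly supported smooth function $\psi_\alpha:O'_\alpha\to[0,1]$ that equals $1$ on $O_\alpha$.

Let $a$ be the largest area that occurs. Let $\delta>0$ be smaller than all the areas; it will be fixed in Step 2. Since $\int_1^\infty dr/r=\infty$, there is a smooth $\rho:[0,\infty)\to[0,1]$ with $\rho=0$ on $[0,1]$, $\rho=1$ on some $[r_0,\infty)$, and $|r\rho'(r)|\le\delta/a$. On $\bR^m$, define
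\[
A(x)=\delta^{-1}\Id+\sum_\alpha\rho(|x|)\,\psi_\alpha\Big(\frac x{|x|}\Big)\Big(A_\alpha\Big(\frac x{|x|}\Big)-\delta^{-1}\Id\Big).
\]
Then $a^{-1}\le A\le\delta^{-1}$. The family $A$ carries $\fb_\alpha$ on $B_\alpha=\{|x|>1,\ x/|x|\in O'_\alpha\}$, and carries it exactly on $B^0_\alpha=\{|x|>r_0,\ x/|x|\in O_\alpha\}$. Outside $\bigcup_\alpha B_\alpha$, it equals $\delta^{-1}\Id$.

Put $H_n=H_A+(|x|^2+|\xi|^2)/n$. Since $\|\sum_ix_i\partial_{x_i}A\|\le1/a$, the derivative of $H_n$ along the Euler vector field of $\bR^{2(m+N)}$ is at least $2H_n-H_A\ge H_n$. Hence the sets $\{H_n<1-1/n\}$, for $n\geq2$, are star-shaped domains. Each is relatively compact in the next, and their union is $Y_A$. Each $H_n$ has a positive definite Hessian in the momenta $(\xi,\zeta)$. After $C^2$-small perturbations of the $H_n$, we get non-degenerate star-shaped domains $U_n$ with all these properties.

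We construct $A'$ on $\bR^{m'}$, the sets $B'_\beta$, and the domains $W_n$ in the same way, with the same $\delta$. In the case of the disk, we take instead $m'=0$, $A'=1/r$, $B'_\beta=\bR^0$ and $W_n=D(r)$.

\emph{Step 2: upper bounds.} We show that for small $\delta$ these hold for all $n$. First let $T=\max_\alpha\gamma_k(\fb_\alpha)$. Then condition (1) of Lemma \ref{lem:upper} holds for the sets $B_\alpha$. Outside these sets, the fibers of $E_T(A)$ have dimension at least $\lfloor T/\delta\rfloor$, so (2) holds for small $\delta$. By (F2), $c_k(U_n)=d_k(U_n)\le d_k(Y_A)\le T$. The same applies to $W_n$.

Now let $T=\eps+\max_{\alpha,\beta}\hi_k(\gamma(\fb_\alpha),\gamma(\fb'_\beta))$, so that $\eps\le T\le T_*$. For each pair $(\alpha,\beta)$, choose $i+j=k$ attaining the minimum in $\hi_k$, and put $\lambda_{\alpha\beta}=(\gamma_i(\fb_\alpha)+\eps/2)/T$. With $\lambda_0=\eps/(2T_*)$, we have
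\[
\lambda_{\alpha\beta}T\ge\gamma_i(\fb_\alpha),\qquad(1-\lambda_{\alpha\beta})T\ge\gamma_j(\fb'_\beta),\qquad\lambda_0\le\lambda_{\alpha\beta}\le1-\lambda_0 .
\]
The sets $B_\alpha\times B'_\beta$ have disjoint closures. So there is a smooth $\lambda:\bR^{m+m'}\to[\lambda_0,1-\lambda_0]$ that equals $\lambda_{\alpha\beta}$ on $B_\alpha\times B'_\beta$. For $A''=\lambda A\oplus(1-\lambda)A'$, we have
\[
U_n\times W_n\subset Y_A\times Y_{A'}\subset Y_{A''}.
\]
Over $B_\alpha\times B'_\beta$, the set $E_T(A'')$ contains a bundle with Euler class $e_{\lambda_{\alpha\beta}T}(\fb_\alpha)\,e_{(1-\lambda_{\alpha\beta})T}(\fb'_\beta)$, which is divisible by $u^{i+j}=u^k$. Elsewhere, $A$ or $A'$ equals $\delta^{-1}\Id$, so the fibers have dimension at least $\lfloor\lambda_0\eps/\delta\rfloor$. For small $\delta$, Lemma \ref{lem:upper} gives $d_k(Y_{A''})\le T$.

By (F2), $c_k\le T$ on every star-shaped domain contained in $U_n\times W_n$. For each $\kappa<1$, some such domain contains $\kappa(U_n\times W_n)$. Hence $c_k(U_n\times W_n)\le T$ by (F1). We fix one $\delta$ that works for all $k\le K$.

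\emph{Step 3: lower bounds.} Apply Lemma \ref{lem:lower} to the restrictions of $A$ to the sets $B^0_\alpha$, and to the corresponding restrictions of $A'$. By monotonicity,
\[
\hc_k(Y_A)\ge\max_\alpha\gamma_k(\fb_\alpha),\qquad\hc_k(Y_A\times Y_{A'})\ge\max_{\alpha,\beta}\tau_k(\fb_\alpha,\fb'_\beta).
\]
To pass to the exhaustions, we need a bound on degrees. The defining function of $U_n$ is strictly convex in the momenta. So all crossings of its linearized flow with the vertical Lagrangian are positive. The Maslov index relative to the vertical differs from the Conley--Zehnder index by an amount bounded in terms of the dimension \cite{Dui}. The indices of all closed Reeb orbits on $\partial U_n$ are therefore bounded below, independently of $n$.

By (F5), the complexes $F(U_n)_T$ lie in degrees bounded below, uniformly in $n$ and $T$. The same holds for $F(W_n)_T$, and then for $F(U_n\times W_n)_T$ by (F3). Since $BS^1$ has finite skeleta, homotopy fixed points commute with filtered colimits of complexes that are uniformly bounded below.

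If $T<\hc_k(Y_A)$, some class in $H^*(F(Y_A)_T^{hS^1})$ maps to $u^d$ with $d<k$. By (F4), it comes from $U_n$ for large $n$, so $\hc_k(U_n)\ge T$. The same argument applies to $W_n$ and to $U_n\times W_n$. We take $U=U_n$ and $W=W_n$ with $n$ large.
\end{proof}

\begin{eg}
Untwisted ellipsoids already show how the maximum over $\alpha$ breaks \eqref{eq:formula}. Take $\fb_1=B^4(1)$ and $\fb_2=E(\frac23,\frac43)$, whose first three capacities are $(1,1,2)$ and $(\frac23,\frac43,\frac43)$. Take $W=D(\frac23)$. We can use $m=1$, so that $U\subset\bR^6$. Up to $\eps$, the capacities of $U$ are $(1,\frac43,2)$, which gives $\hi_3(U,W)=2$. But $\fb_1$ can use the splitting $3=2+1$, while $\fb_2$ uses $3=3+0$. Hence $\hc_3(U\times W)\le\frac53+\eps$.
\end{eg}

\subsection{Optimality of the constant $1/2$}\label{sec:half}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Let $0<\eps<1$ and $L=\lceil2/\eps\rceil$, and let $C$ be the constant of Proposition \ref{prop:jump}. Put $h=\lceil C/\eps\rceil$, and let $k\ge2h$.

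Let $\fb_1$ be the ball $B^{2k}(1)$, so that $\gamma_i(\fb_1)=1$ for $1\le i\le k$. Let $\fb_2$ be the bundle of Proposition \ref{prop:jump} for $q=k-h$, with all areas multiplied by $\eps$. Then
\[
\gamma_{k-h}(\fb_2)\le\eps,\qquad\gamma_i(\fb_2)\ge2\quad\text{for }i>k-h+C .
\]
Apply Proposition \ref{prop:real} to the family $\{\fb_1,\fb_2\}$, with $K=k$ and $W=D(1/h)$. We use the splitting $k+0$ for $\fb_1$ and the splitting $(k-h)+h$ for $\fb_2$. This gives
\[
\hc_k(U\times W)\le\max\{1,\ \eps+1\}+\eps=1+2\eps .
\]
On the other hand,
\[
\hc_i(U)+\hc_{k-i}(W)=\hc_i(U)+\frac{k-i}h\ \ge\
\begin{cases}
2,&i=0,\\
(1-\eps)+(1-C/h),&1\le i\le k-h+C,\\
2-\eps,&k-h+C<i\le k.
\end{cases}
\]
Thus $\hi_k(U,W)\ge2-2\eps$. The ratio of the two sides of \eqref{eq:formula} is at most $(1+2\eps)/(2-2\eps)$, which tends to $1/2$ as $\eps\to0$. Scaling both factors by $\sqrt h$ turns $W$ into $D(1)$ and preserves the ratio. The last assertion now follows from Theorem \ref{thm:A}.
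\end{proof}

\subsection{Prescribing the capacities of the factors and of the product}\label{sec:all}

\begin{proof}[Proof of Theorem \ref{thm:C}]
We may assume that $\eps<\min\{1,a_1,b_1\}$, and it suffices to obtain the error $2\eps$. Let $\kappa=t/\hi_k(a,b)\in(0,1]$. Define $k+1$ non-decreasing sequences of length $k$ by
\[
a^{(0)}=\kappa a,\qquad a^{(i)}=(\underbrace{\eps,\dots,\eps}_{i-1},a_i,\dots,a_i)\quad(1\le i\le k).
\]
Their termwise maximum is $a$. Define $b^{(0)},\dots,b^{(k)}$ in the same way.

Choose an integer $L\ge2$ with $L\min\{\eps,\kappa a_1,\kappa b_1\}\ge a_k+b_k$. Let $C$ be the constant of Proposition \ref{prop:jump}, and put $C_0=kC$. For $q>2C_0$, let $\fb$ and $w$ be given by that proposition. Apply Proposition \ref{prop:real}, with $K=qk$, to the families $(\fb[a^{(i)}])_{0\le i\le k}$ and $(\fb[b^{(j)}])_{0\le j\le k}$. By Corollary \ref{cor:stairs}, the capacities of $U$ and $W$ are as required.

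\emph{The upper bound for the product.} Consider only the splittings of $qk$ into two multiples of $q$. Then Proposition \ref{prop:real} and Corollary \ref{cor:stairs} give
\[
c_{qk}(U\times W)\le\eps+\max_{0\le i,j\le k}\hi_k(a^{(i)},b^{(j)}).
\]
The term with $i=j=0$ equals $t$. If $i\ge1$, the splittings $k+0$ and $(i-1)+(k+1-i)$ show that
\[
\hi_k(a^{(i)},b^{(j)})\le\eps+\min\{a_i,b_{k+1-i}\}\le\eps+\lo_k(a,b)\le\eps+t .
\]
The middle inequality holds because $i'+j'=k$ forces $i'\ge i$ or $j'\ge k+1-i$. The case $j\ge1$ is symmetric. Hence $c_{qk}(U\times W)\le t+2\eps$.

\emph{The lower bound for the product.} Let $0\le\sigma\le T<t$. Then
\[
n_{\kappa a}(\sigma)+n_{\kappa b}(T-\sigma)\le k-1,
\]
since otherwise we would have $\kappa a_i+\kappa b_j\le T<t$ for some $i+j=k$. By Corollary \ref{cor:stairs}, the class $u^{q(k-1)}w^{\times2k}$ is therefore a witness at $T$ for the pair $(\fb[\kappa a],\fb[\kappa b])$. Its order is at most $q(k-1)+2kC$, which is less than $qk$. So $\tau_{qk}(\fb[\kappa a],\fb[\kappa b])\ge t$, and we conclude that
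\[
t-\eps\le\hc_{qk}(U\times W)\le c_{qk}(U\times W)\le t+2\eps .\qedhere
\]
\end{proof}

\end{document}
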